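\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\miss}{\mathrm{miss}}
\newcommand{\waste}{\mathrm{waste}}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}

\title{Approximation Algorithms for Multi-Level Aggregation\\ with Arbitrary Waiting Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Multi-Level Aggregation Problem (MLAP), demands arise over time at the nodes of a weighted rooted tree and are satisfied by orders. Each order is a subtree containing the root. The goal is to minimize the total weight of the orders plus the waiting costs of the demands. Special cases include the Joint Replenishment Problem (JRP), where the tree has two levels, and lot sizing in multistage assembly systems.

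We consider the offline problem with arbitrary waiting costs, for which the best known ratio was $2+\epsilon$. We show that the factor $2$ can be beaten at every depth, by giving a randomized $1.997$-approximation algorithm. This also improves the ratio of $2$ for assembly systems. For JRP with arbitrary waiting costs, we reduce the ratio from $1.791$ to $1.605$. Both bounds hold against the standard linear-program (LP) relaxation.
\end{abstract}

\section{Introduction}

The \emph{Multi-Level Aggregation Problem} (MLAP) asks how to batch shipments through a tree-shaped network when batching saves ordering costs but makes demands wait. Time is discrete, with horizon $[U]=\{1,\dots,U\}$. An instance consists of
\begin{itemize}
\item a rooted tree, in which each node $v$ has a rational \emph{ordering cost} $c_v\ge0$;
\item a list of \emph{demands} $(v,h)$, where $v$ is a node and $h:[U]\to\mathbb Q_{\ge0}\cup\{\infty\}$ is a \emph{waiting-cost function}, not identically $\infty$.
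\end{itemize}
In the usual definition, $h$ is infinite before the demand's release time and non-decreasing afterwards. (Orders are then needed only at release times, so discrete time is no restriction.) We require only that every sublevel set $\{t:h(t)\le z\}$ be an interval. This also covers holding costs, and holding costs combined with backlog costs.

A \emph{schedule} gives each node $v$ a set $S_v\subseteq[U]$ of order times. These sets must be \emph{nested}: the set of each non-root node is contained in that of its parent. The objective is to minimize
\[
\sum_v c_v\,|S_v|\;+\sum_{(v,h)}\min_{t\in S_v}h(t),
\]
where the minimum over an empty set is $\infty$.

In the \emph{Joint Replenishment Problem} (JRP), the tree consists of a root (the warehouse) and its children (the retailers), and all demands are at retailers. The \emph{multistage assembly problem}, in its standard formulation with nested schedules and non-negative echelon holding costs~\cite{LRS06}, is the case where the nodes are components and $h(t)$ is the cost of holding a component from time $t$ until it is needed.

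\para{Previous results.}
For the assembly problem with time-varying demand, Roundy~\cite{Rou93} gave heuristics with worst-case ratio $2$, and Levi, Roundy and Shmoys~\cite{LRS06} gave a primal-dual $2$-approximation. Pedrosa, as reported in~\cite{MLAP}, adapted the latter to obtain ratio $2+\epsilon$ for MLAP with arbitrary waiting costs. Becchetti et al.~\cite{Bec09} obtained ratio $2$ when the waiting costs are deadlines, and a simpler level-by-level algorithm for that case appears in~\cite{MLAP}. To our knowledge, it has been open whether MLAP with arbitrary waiting costs admits a ratio below $2$.

For JRP, the ratio of $2$ from~\cite{LRS06} was lowered to $1.8$ by Levi et al.~\cite{LRSS08} and to $1.791$ by Bienkowski et al.~\cite{SODA14}. The latter is still the best published bound for arbitrary waiting costs (see~\cite{DL26}). For JRP with deadlines, Bienkowski et al.~\cite{JRPD}, building on Nonner and Souza~\cite{NS09}, proved a ratio of $1.574$. Their method measures time by the amount that the LP solution ships and places the warehouse orders by a renewal process. Each retailer then joins the last order before its next deadline. The resulting loss, called the waste, is bounded using the independence of the gaps not yet examined.

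\para{Our contributions.}
We give randomized polynomial-time algorithms with ratio $1.997$ for MLAP on trees of any depth, and with ratio $1.605$ for JRP. The first result applies to the assembly problem. The same numbers bound the integrality gap of the standard LP.

Both results extend the renewal rounding of~\cite{JRPD} to waiting costs. The difficulty is that an interval in which the LP ships $m<1$ units may be left without an order only with probability proportional to $1-m$. Our main tool for this is the \emph{oldest-first rule}. It builds many candidate schedules together, and at a fixed rate it gives a new order to the candidate whose last order is oldest. The rule passes such probability bounds from a parent to a child without loss, so it can be used at any depth.

The rate that the rule needs is governed by an analogue of the waste. For JRP, we bound this waste using the independence of the renewal gaps. For deeper trees, we use the renewal process with geometric gaps, because its restriction to the shipments of a child is again a process of the same kind.

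Several other ingredients come from earlier work. Our probability bounds correspond to the shipping pace of~\cite{SODA14}. From that paper we also take the idea of mixing one rounding algorithm with another that enforces a randomly chosen threshold. Moving the ticks of a child's LP clock to orders of its parent is from~\cite{LRSS08}. The factor-$2$ bound for minimal hitting sets in Section~\ref{sec:cover} is the observation behind the level-by-level algorithm of~\cite{MLAP}.

\para{Other related work.}
JRP is APX-hard~\cite{NS09}, and the integrality gap of its LP is at least $1.245$, by a computer-assisted proof~\cite{JRPD}. Both facts carry over to MLAP. On paths, MLAP can be solved in polynomial time~\cite{WADS13}. For the online problem, see~\cite{MLAP,ACK26} and the references there.

\section{Upper Bound of 1.997}\label{sec:trees}

We describe two rounding algorithms. The first has waiting-cost factor below $2$ and ordering-cost factor slightly above $2$. The second has a lower ordering cost and a higher waiting cost. A random choice between them brings both factors below $2$. Throughout, $z^+=\max\{z,0\}$ and $\epsilon=10^{-5}$.

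\para{The LP relaxation.}
Consider a demand $(v,h)$ whose finite values are $h_1<\dots<h_k$, and put $h_{k+1}=\infty$. Replace it by the $k$ \emph{windows} $(v,I_i,\pi_i)$, where $I_i=\{t:h(t)\le h_i\}$ and $\pi_i=h_{i+1}-h_i$. The demand's waiting cost is $h_1$ plus the sum of the \emph{penalties} $\pi_i$ of the windows that $S_v$ misses. Every solution pays the constants $h_1\ge0$, so we may drop them. The standard LP, with its assignment variables eliminated, is
\begin{align*}
\text{minimize}\quad &\cost(x)=\sum_v c_v\sum_t x^v_t+\sum_{(v,I,\pi)}\pi\Big(1-\sum_{t\in I}x^v_t\Big)^+\\
\text{subject to}\quad &0\le x^v_t\le 1\quad\text{for all }v,t,\\
&x^v_t\le x^{\mathrm{parent}(v)}_t\quad\text{for all non-root }v\text{ and all }t.
\end{align*}
A term with $\pi=\infty$ stands for the constraint $\sum_{t\in I}x_t^v\ge1$. Fix an optimal solution $x$. After deleting subtrees that have no demands, $\sum_t x^v_t\ge1$ for every $v$.

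\para{Slots.}
Let $N$ be the smallest even integer with $N\ge U/\epsilon$. Replace each time $t$ by $\lceil Nx_t^{\mathrm{root}}\rceil$ consecutive \emph{slots}, and number all slots $1,\dots,M$. Let $X_v$ consist of the first $\lceil Nx^v_t\rceil$ slots of each time $t$. The sets $X_v$ are nested, and each window becomes an interval of slots. For an interval $I$, write
\[
|I|_v=|I\cap X_v|,\qquad \mu_v(I)=|I|_v/N,\qquad \mu_v=|X_v|/N .
\]
We have $1\le\mu_v\le\sum_t x^v_t+\epsilon\le(1+\epsilon)\sum_tx_t^v$. Also, $\mu_v(I)\ge\sum_{t\in I}x^v_t$ for every window. Hence
\begin{equation}\label{eq:slots}
\sum_v c_v\,\mu_v+\sum_{(v,I,\pi)}\pi\,(1-\mu_v(I))^+\;\le\;(1+\epsilon)\,\cost(x),
\end{equation}
where $\infty\cdot0=0$. It suffices to find nested sets of slots, since replacing slots by their times does not increase the cost.

\para{Two rounding algorithms.}
Both algorithms run in polynomial time and return random nested sets $S_v\subseteq[M]$. In the next two lemmas, $v$ is any node, $I$ is any interval of slots, and $m=\mu_v(I)$.

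\begin{lemma}\label{lem:oldest}
For $\lambda\in[0,1]$, Algorithm $\mathsf{Oldest}_\lambda$ satisfies
\[
\E|S_v|\le(\lambda+2e^{-\lambda/2})\,\mu_v,\qquad
\Pr[S_v\cap I=\emptyset]\le e^{-\lambda m}\min\{1,\,2(1-m)^+\}.
\]
\end{lemma}

\begin{lemma}\label{lem:cover}
Let $\eta=0.6$ and $\rho=\eta+(1+\eta)e^{-\eta}+e^{-2\eta}$. For $\theta\in(0,1]$, Algorithm $\mathsf{Cover}_\theta$ satisfies
\[
\E|S_v|\le(\rho/\theta+\epsilon)\,\mu_v,\qquad
\Pr[S_v\cap I=\emptyset]\le\begin{cases}e^{-\eta m}&\text{if }m<\theta,\\0&\text{if }m\ge\theta.\end{cases}
\]
\end{lemma}

With $\lambda=0$, Lemma~\ref{lem:oldest} gives factor $2$ for both costs. A small $\lambda>0$ lowers the waiting factor by $\Theta(\lambda)$ and raises the ordering factor by only $\Theta(\lambda^2)$. Lemma~\ref{lem:cover} lets us trade this gain for a lower ordering cost. Section~\ref{sec:mix} does so using only the statements of the two lemmas.

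\subsection{The oldest-first rule}

The rule takes a start point $o$, finite sets $P^1,\dots,P^K$ of real numbers, and a finite set of \emph{ticks} greater than $o$. It produces subsets $S^j\subseteq P^j$. We call the indices $j$ \emph{copies}.

Initially $S^j=\emptyset$ and $\ell_j=o$ for every $j$. The ticks are processed in increasing order, each tick $\tau$ as follows.
\begin{enumerate}
\item Call copy $j$ \emph{movable} if $P^j\cap(\ell_j,\tau]\ne\emptyset$. If no copy is movable, do nothing.
\item Otherwise \emph{select} the movable copy $j$ with the smallest $\ell_j$, breaking ties by a fixed order of the copies. Set $\ell_j$ to the largest point of $P^j$ that is at most $\tau$, and add this point to $S^j$.
\end{enumerate}
Let $n(a,b)$ be the number of ticks in $(a,b]$. Let $\miss_P(a,b)$ be the number of copies $j$ with $P^j\cap(a,b]=\emptyset$, and define $\miss_S(a,b)$ likewise.

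A tick $\tau>a$ is \emph{wasted for $a$} if it adds a point that is at most $a$. Let $\waste(a)$ be the number of such ticks. Once a copy is selected at tick $\tau$, every point it receives later exceeds $\tau$. So a tick wasted for $a$ is the first tick after $a$ that selects its copy. In particular, $\waste(a)\le K$.

\begin{lemma}\label{lem:rule}
For $o\le a<b$, at least one of the following holds:
\begin{enumerate}
\item[(i)] $\miss_S(a,b)\le K+\waste(a)-n(a,b)$;
\item[(ii)] $\miss_S(a,b)\le\miss_P(a,\tau)-n(\tau,b)$ for some tick $\tau\in(a,b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call copy $j$ \emph{late} while $\ell_j\le a$. Before the first tick greater than $a$, all copies are late. After all ticks up to $b$ are processed, every copy whose set misses $(a,b]$ is still late.

Suppose that every tick in $(a,b]$ selects a late copy. Each of these ticks that is not wasted for $a$ reduces the number of late copies by one. This gives (i).

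Otherwise, let $\tau$ be the last tick in $(a,b]$ that does not select a late copy. Late copies have priority over all others, so no late copy is movable at $\tau$. Thus each late copy $j$ has $P^j\cap(\ell_j,\tau]=\emptyset$, and there are at most $\miss_P(a,\tau)$ of them. Every tick in $(\tau,b]$ selects one of these copies and moves it beyond $\tau$, after which it is no longer late. This gives (ii).
\end{proof}

\subsection{The details of $\mathsf{Oldest}_\lambda$ and proof of Lemma~\ref{lem:oldest}}

Let $K=N/2$. Call sets of slots $P^1,\dots,P^K$ \emph{balanced for $v$} if every interval $I$ of slots is missed by at most $(2K-|I|_v)^+$ of them. Since the sets $X_v$ are nested, a family that is balanced for a node is balanced for its children.

By Lemma~\ref{lem:rule}, placing a tick at every slot of $X_v$ preserves balance. The next lemma shows that, with suitable tie-breaking, the first $K$ ticks can be omitted.

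\begin{lemma}\label{lem:segment}
Let $P^1,\dots,P^K$ be balanced for $v$, and let $(u,w)$ be an interval of slots with $L=|(u,w)|_v$. In polynomial time one can find sets $S^j\subseteq P^j\cap(u,w)$ with $\sum_j|S^j|\le(L-K)^+$ such that every interval $I\subseteq(u,w)$ is missed by at most $(2K-|I|_v)^+$ of them.
\end{lemma}

\begin{proof}
If $L\le K$, take all sets empty. Otherwise let $y_1<\dots<y_L$ be the slots of $X_v$ in $(u,w)$. Run the oldest-first rule with start point $u$ and ticks $y_{K+1},\dots,y_L$. This adds at most $L-K$ points. It remains to choose the tie-breaking order and to count the misses.

\step{The order.}
For each copy $j$, let $p_j$ be the largest element of $\{u\}\cup(P^j\cap(u,y_K])$, and let $\alpha_j=|(u,p_j]|_v$. Let $\beta_j$ be the least $i\ge1$ such that either $i>\min\{K,L-K\}$ or $P^j$ meets $(y_K,y_{K+i}]$. Then $0\le\alpha_j\le K$ and $1\le\beta_j\le K+1$, and $P^j$ misses $(p_j,y_{K+\beta_j-1}]$.

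Create \emph{left places} $1,\dots,K$ and \emph{right places} $1,\dots,K$. Copy $j$ may take left place $i$ if $i\le\alpha_j$, and right place $i$ if $i\ge\beta_j$. We check Hall's condition. For a non-empty set $J$ of copies, let $\alpha=\max_{j\in J}\alpha_j$ and $\beta=\min_{j\in J}\beta_j$. The number of places available to members of $J$ is $\alpha+K-\beta+1$. Every $P^j$ with $j\in J$ misses the interval $(\max_{j\in J}p_j,\;y_{K+\beta-1}]$, which has $K+\beta-1-\alpha$ slots of $X_v$. By balance, $|J|\le\alpha+K-\beta+1$.

So the copies can be matched to distinct places. Put the copy matched to right place $i$, if there is one, in position $i$ of the order. Put the copies matched to left places in the remaining positions.

For $i\le\min\{K,L-K\}$, the copy $j$ in position $i$ has a point of $P^j$ in $(u,y_{K+i}]$. Indeed, if it has a left place then $p_j>u$, and if it has a right place then $P^j$ meets $(y_K,y_{K+i}]$. By induction on $i$, tick $y_{K+i}$ selects this copy.

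\step{The waste.}
Let $u\le a<y_K$ and $k=|(u,a]|_v$. We claim that $\waste(a)\le k$. Only the first selection of a copy can be wasted for $a$. At that selection, a copy with a right place receives a point greater than $y_K$. A copy $j$ with a left place receives a point that is at least $p_j$. If this point is at most $a$, then $\alpha_j\le k$, so $j$ has one of the left places $1,\dots,k$. The claim follows.

\step{The misses.}
Apply Lemma~\ref{lem:rule} to $I=(a,b]\subseteq(u,w)$. In case (ii), all slots of $X_v$ in $(\tau,b]$ are ticks, so
\[
\miss_S(a,b)\le(2K-|(a,\tau]|_v)^+-|(\tau,b]|_v\le(2K-|I|_v)^+ .
\]
In case (i), let $k=\min\{K,|(u,a]|_v\}$. Then $\waste(a)\le k$ and $n(a,b)\ge|I|_v-(K-k)$. Hence $\miss_S(a,b)\le2K-|I|_v$.
\end{proof}

\para{The algorithm.}
$\mathsf{Oldest}_\lambda$ \emph{marks} each slot independently with probability $\lambda/N$. Let $A_v$ be the set of marked slots of $X_v$. The \emph{segments} of $v$ are the open intervals between consecutive elements of $A_v\cup\{0,M+1\}$.

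The algorithm computes sets $S_v^1,\dots,S_v^K$ for each node $v$, from the root down. Let $P^1,\dots,P^K$ be the sets of the parent of $v$, with $P^j=[M]$ if $v$ is the root. Apply Lemma~\ref{lem:segment} to each segment of $v$. Let $S_v^j$ be the union of $A_v$ and the sets obtained for copy $j$. At the end, choose a single $j\in[K]$ uniformly at random and return $S_v=S_v^j$ for all $v$.

\begin{proof}[Proof of Lemma~\ref{lem:oldest}]
Fix the marks. By induction, the sets $P^j$ are balanced for $v$ and contain $A_v$. Hence $S_v^j\subseteq P^j$. An interval either contains a slot of $A_v$, in which case no $S^j_v$ misses it, or lies within a segment. So the sets $S_v^j$ are balanced for $v$, which completes the induction.

The interval $I$ avoids $A_v$ with probability $(1-\lambda/N)^{mN}\le e^{-\lambda m}$. For any marks, balance implies that at most a fraction $\min\{1,2(1-m)^+\}$ of the copies miss $I$. This gives the second bound.

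A slot of $X_v$ is a tick only if the $K$ slots of $X_v$ preceding it are unmarked. This has probability at most $(1-\lambda/N)^K\le e^{-\lambda/2}$. Each tick adds a point to at most one of the $K$ copies. Therefore
\[
\E|S_v|\le|X_v|\Big(\frac{\lambda}{N}+\frac{e^{-\lambda/2}}{K}\Big)=(\lambda+2e^{-\lambda/2})\,\mu_v .\qedhere
\]
\end{proof}

\subsection{The details of $\mathsf{Cover}_\theta$ and proof of Lemma~\ref{lem:cover}}\label{sec:cover}

Let $g=\lceil\theta N\rceil$. Call an interval $I$ \emph{long} (for the node $v$ under discussion) if $|I|_v\ge g$, that is, if $\mu_v(I)\ge\theta$. Mark each slot independently with probability $\eta/g$, and define $A_v$ and the segments as before. In this subsection we write $\infty$ for $M+1$.

The set $S_v$ will contain $A_v$ and meet every long interval. To bound its size, we need $A_v$ to be independent of the orders that it displaces. For this reason, node $v$ prepares a set of orders for every possible segment before it looks at $A_v$.

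\para{Tables.}
A \emph{table} $T$ for $v$ assigns a set of slots $T(u,w)\subseteq(u,w)$ to each pair $u<w$ in $X_v\cup\{0,\infty\}$. Put
\[
\first T(u,w)=\min\big(T(u,w)\cup\{w\}\big),\qquad \last T(u,w)=\max\big(T(u,w)\cup\{u\}\big).
\]
The table is \emph{good} if the following hold whenever $u'\le u<w\le w'$.
\begin{enumerate}
\item[(t1)] $T(u,w)$ meets every long subinterval of $(u,w)$.
\item[(t2)] $\last T(u,w)\le\last T(u,w')$, and the two sets have the same elements below $\last T(u,w)$.
\item[(t3)] $\first T(u',w)\le\first T(u,w)$, and the two sets have the same elements above $\first T(u,w)$.
\end{enumerate}

\para{The algorithm.}
$\mathsf{Cover}_\theta$ computes a table $T_v$ for each node $v$, from the root down, in three steps.

\step{Step 1: inherit a table $P$.}
If $v$ is the root, let $P(u,w)$ contain all slots in $(u,w)$. Otherwise let $v'$ be the parent of $v$ and $D=A_{v'}\setminus X_v$. Let $P(u,w)$ be the union of $D\cap(u,w)$ and the sets $T_{v'}(d,d')$, where $d<d'$ range over consecutive elements of $\{u,w\}\cup(D\cap(u,w))$.

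\step{Step 2: choose reference points.}
Let $Q$ be an inclusion-minimal subset of $P(0,\infty)$ that meets every long interval. Whenever $(u,\infty)$, respectively $(0,w)$, is long, define
\begin{align*}
r(u)&=\max\{t\in P(u,\infty):(u,t)\text{ is not long}\},\\
l(w)&=\min\{t\in P(0,w):(t,w)\text{ is not long}\}.
\end{align*}

\step{Step 3: fill the table.}
If $(u,w)$ is not long, set $T_v(u,w)=\emptyset$. Otherwise set
\[
T_v(u,w)=\begin{cases}
\{r(u),l(w)\}\cup\big(Q\cap(r(u),l(w))\big)&\text{if }r(u)<l(w)\quad\text{(a \emph{wide} pair)},\\
\{s(u,w)\}&\text{if }r(u)\ge l(w)\quad\text{(a \emph{narrow} pair)},
\end{cases}
\]
where $s(u,w)=\min\{r(u),\last P(u,w)\}$.

\medskip
Finally, let $S_v$ be the union of $A_v$ and the sets $T_v(u,w)$ over the segments $(u,w)$ of $v$.

\begin{lemma}\label{lem:table}
At every node $v$, the tables $P$ and $T_v$ are good, and $T_v(u,w)\subseteq P(u,w)$ for all pairs. Moreover, for every long $(u,w)$ and every $q\in Q$,
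\begin{equation}\label{eq:Q}
q>r(u)\ \Rightarrow\ (u,q)\text{ is long},\qquad\quad q<l(w)\ \Rightarrow\ (q,w)\text{ is long}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the depth of $v$.

\step{$P$ is good.}
This is clear at the root. At any other node, an interval that is long for $v$ is long for $v'$, which gives (t1).

For (t2), let $w<w'$. Let $d$ be the largest element of $\{u\}\cup(D\cap(u,w))$, and let $d'$ be the smallest element of $\{w'\}\cup(D\cap(w,w'))$. Note that $w\notin D$. The sets $P(u,w)$ and $P(u,w')$ agree up to $d$, and then continue with $T_{v'}(d,w)$ and $T_{v'}(d,d')$, respectively. Also, $\last P(u,w)=\last T_{v'}(d,w)$ and $\last T_{v'}(d,d')\le\last P(u,w')$. So (t2) for $P$ follows from (t2) for $T_{v'}$. Condition (t3) is symmetric.

\step{Three observations.}
Let $(u,w)$ be long and $u'\le u$. By (t1), $P(u,w)$ is non-empty and the points $r(u)$ and $l(w)$ exist, with $\first P(u,\infty)\le r(u)$ and $l(w)\le\last P(0,w)$.

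(a) If $t\in P(u',\infty)$ and $t>r(u)$, then $t\in P(u,\infty)$ by (t3), so $(u,t)$ is long. With $u'=0$, this is the first part of~\eqref{eq:Q}. It also shows that $r(u')\le r(u)$, because $(u',r(u'))$ is not long. By symmetry, the second part of~\eqref{eq:Q} holds and $l$ is non-decreasing.

(b) We have $\last P(u',w)\le\last P(u,w)$. Indeed, the left side is either at most $\first P(u,w)$ or, by (t3), an element of $P(u,w)$. Taking $u'=0$ gives $l(w)\le\last P(u,w)$. By symmetry, $\first P(u,w)\le r(u)$.

(c) By (t2), every $t\in P(u,\infty)$ with $t\le\last P(u,w)$ belongs to $P(u,w)$. By (t3), so does every $t\in P(0,w)$ with $t\ge\first P(u,w)$.

\step{Containment.}
For a wide pair, (b) gives $\first P(u,w)\le r(u)<l(w)\le\last P(u,w)$. So $r(u)$ and $l(w)$ are in $P(u,w)$ by (c). A point of $Q$ between them lies in $P(u,\infty)$ by (t3), and hence in $P(u,w)$ by (c). For a narrow pair, $s(u,w)\in P(u,w)$ by (c), and (b) gives
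\begin{equation}\label{eq:s}
l(w)\le s(u,w)\le r(u).
\end{equation}

\step{$T_v$ is good.}
All three conditions are trivial if $(u,w)$ is not long, so assume that it is long. Condition (t1) follows from the definitions of $r(u)$, $l(w)$ and $Q$, together with~\eqref{eq:s}.

If $(u,w)$ is wide, then by (a) so are $(u,w')$ and $(u',w)$. Conditions (t2) and (t3) then follow from the formula in Step~3 and the monotonicity of $l$ and $r$.

Now let $(u,w)$ be narrow. The smallest element of $T_v(u,w')$ is $r(u)$ or $s(u,w')$. Both are at least $s(u,w)$, by (t2) for $P$. This gives (t2). The largest element of $T_v(u',w)$ is $l(w)$ or $s(u',w)$. Both are at most $s(u,w)$, by~\eqref{eq:s}, (a) and (b). This gives (t3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
\emph{Feasibility.}
By Step~1, the set of the parent of $v$ is the union of $A_v$ and the sets $P(u,w)$ over the segments of $v$. So the sets $S_v$ are nested, by Lemma~\ref{lem:table}. By (t1), $S_v$ meets every long interval. Any interval $I$ avoids $A_v$ with probability $(1-\eta/g)^{mN}\le e^{-\eta m}$, since $g\le N$.

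\step{Number of orders.}
By induction on depth, $P$, $Q$ and $T_v$ depend only on the marks outside $X_v$. Condition on those marks. The marks in $X_v$ remain independent. We count three kinds of points of $S_v$.

First, $\E|A_v|=\eta|X_v|/g$.

Second, count the smallest point of $T_v(u,w)$ in each long segment $(u,w)$. Such a segment starts at $0$ or at a mark followed by $g$ unmarked slots of $X_v$. The expected number of long segments is therefore at most $1+\eta e^{-\eta}|X_v|/g$.

Every other point $t$ lies in a wide segment $(u,w)$ and satisfies $r(u)<t\le l(w)$. Write $Q=\{q_1<\dots<q_n\}$, with $q_0=0$ and $q_{n+1}=\infty$. Charge $t$ to the index $k$ with $q_k<t\le q_{k+1}$. Points in the same segment are charged to different indices, because all of them except the last belong to $Q$.

No interval $(q_k,q_{k+1})$ is long. So, by~\eqref{eq:Q}, the indices $0$ and $n$ are never charged. If segment $(u,w)$ charges $k$, then by~\eqref{eq:Q} both $(u,q_{k+1})$ and $(q_k,w)$ are long, and hence $u<q_k<q_{k+1}<w$.

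Let $Z_k$ consist of the first $g$ slots of $X_v$ after $q_k$ and the last $g$ slots of $X_v$ before $q_{k+1}$. This set is fixed by the conditioning. If $(u,w)$ charges $k$, then $Z_k\subseteq(u,w)$ and $|Z_k|=2g-d_k$, where $d_k=|(q_k,q_{k+1})|_v<g$. Thus $k$ is charged at most once, and only if $Z_k$ has no mark. By convexity, the probability of this is at most
\[
e^{-2\eta+\eta d_k/g}\le e^{-2\eta}+\frac{d_k}{g}\,(e^{-\eta}-e^{-2\eta}).
\]
Since $Q$ is minimal, each interval $(q_{k-1},q_{k+1})$ is long. Each slot lies in at most two of these intervals, so $n\le2|X_v|/g$. Also $\sum_kd_k\le|X_v|$. The expected number of charged points is therefore at most $(e^{-\eta}+e^{-2\eta})|X_v|/g$.

Adding the three counts gives $\E|S_v|\le1+\rho|X_v|/g\le1+\rho\mu_v/\theta$. To reduce the additive term, $\mathsf{Cover}_\theta$ runs the above procedure on $\lceil1/\epsilon\rceil$ consecutive repetitions of the slot sequence. It returns the part of the output in one repetition, chosen uniformly at random. This preserves nestedness and the bounds on missing an interval, and it reduces the additive term to at most $\epsilon\le\epsilon\mu_v$.
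\end{proof}

\subsection{Combining the two algorithms}\label{sec:mix}

Let $p=0.0738$. With probability $1-p$, run $\mathsf{Oldest}_{0.1}$. With probability $p$, draw $\theta$ uniformly from $[0.85,1]$ and run $\mathsf{Cover}_\theta$.

\begin{theorem}\label{thm:mlap}
MLAP with arbitrary waiting costs, on trees of any depth, has a randomized polynomial-time algorithm whose expected cost is at most $1.997$ times the LP optimum.
\end{theorem}

\begin{proof}
We have $\rho<1.7793$, $\E[1/\theta]=\ln(1/0.85)/0.15<1.08346$, and $0.1+2e^{-0.05}<2.00246$. By Lemmas~\ref{lem:oldest} and~\ref{lem:cover},
\[
\E|S_v|\le(0.0738\cdot1.92782+0.9262\cdot2.00246)\,\mu_v<1.99696\,\mu_v .
\]

Consider a window $(v,I,\pi)$, and let $m=\mu_v(I)$. If $m\ge1$, the window is never missed. This includes all windows with infinite penalty. If $m<1$, then $\Pr[\theta>m]=\min\{1,(1-m)/0.15\}$. So the window is missed with probability at most $(1-m)F(m)$, where
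\[
F(m)=p\,e^{-0.6m}\min\Big\{\frac1{1-m},\frac1{0.15}\Big\}+(1-p)\,e^{-0.1m}\min\Big\{\frac1{1-m},2\Big\}.
\]
For $0\le\kappa\le1$, the function $e^{-\kappa m}/(1-m)$ is increasing and log-convex on $[0,1)$. Hence $F$ is increasing on $[0,0.5]$, convex on $[0.5,0.85]$, and decreasing on $[0.85,1)$. Its maximum is attained at $0.5$ or $0.85$, and
\[
F(0.5)<2e^{-0.05}<1.91,\qquad F(0.85)<0.0738\cdot4.00331+0.9262\cdot1.83703<1.99691 .
\]
By~\eqref{eq:slots}, the expected cost is at most $1.99696\,(1+\epsilon)\,\cost(x)\le1.997\,\cost(x)$.

There are $M=O(U^2)$ slots. Each node stores $K=O(U)$ sets or a table of $O(M^2)$ sets, so the running time is polynomial.
\end{proof}

\section{Upper Bound of 1.605 for Joint Replenishment}\label{sec:jrp}

Section~\ref{sec:trees} used the worst-case estimate $\waste(a)\le K$. For JRP, we take the sets $P^j$ to be independent renewal processes and show that the waste is then at most about $\frac{29}{48}K$. Let $\gamma=1+\frac{29}{48}=\frac{77}{48}$.

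\para{Extend to continuous time.}
Identify slot $i$ with the real interval $((i-1)\gamma/N,\,i\gamma/N]$. The horizon becomes $(0,H]$, where $H=\gamma\mu_{\mathrm{root}}$. Let $\sigma_v(a,b)$ be the length of the part of $(a,b]$ covered by slots of $X_v$. Then $\sigma_v(a,b)\le b-a$, and a window $I=(a,b]$ has $\sigma_v(a,b)=\gamma\mu_v(I)$.

\para{The algorithm.}
Let $\Pi$ be the stationary renewal process whose gaps are uniform on $[\frac12,\frac32]$. The facts (r1)--(r3) that we use about it are listed in the appendix. As in~\cite{JRPD}, we assume that a fixed distribution can be sampled in polynomial time.

The warehouse orders at the points of $P=\Pi\cap(0,H]$. Each retailer $v$ then chooses a set $S\subseteq P$ that minimizes $c_v|S|$ plus the penalties of its missed windows. Denote this minimum by $\mathrm{opt}_v(P)$. Every missed window lies in exactly one gap of $S$, counting the gaps at the two ends. So the best $S$ is found by a shortest-path computation on the $O(U)$ points of $P$. Finally, each point is replaced by the time of its slot.

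\para{An experiment for the analysis.}
Fix a retailer $v$ and an integer $K$, which is now unrelated to $N$ and will tend to infinity. Let $\Pi^1,\dots,\Pi^K$ be independent copies of $\Pi$, and let $P^j=\Pi^j\cap(0,H]$. Place a tick at each point $\tau$ where $\sigma_v(0,\tau)$ first reaches a positive multiple of $1/K$. There are at most $K\gamma\mu_v$ ticks, consecutive ticks are at least $1/K$ apart, and
\begin{equation}\label{eq:ticks}
n(a,b)\ge K\sigma_v(a,b)-1 .
\end{equation}
Run the oldest-first rule with start point $0$, breaking ties by index.

To bound the waste, we use two non-negative functions:
\[
\varphi(z)=\begin{cases}0&0<z\le\frac12,\\ (2z-1)^2/(8z)&\frac12\le z\le1,\\ z-\frac78&1\le z\le\frac32,\end{cases}
\qquad
\psi(s)=\begin{cases}\frac32-\sqrt{2s+\frac14}&0\le s\le\frac38,\\ (\frac78-s)^+&s\ge\frac38.\end{cases}
\]

\begin{lemma}\label{lem:majorant}
For $0<z\le\frac32$ and $s\ge0$, we have $\displaystyle\frac{(z-s)^+}{\min\{1,z\}}\le\varphi(z)+\psi(s)$.
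\end{lemma}

\begin{proof}
The right side is non-negative, so we may replace $(z-s)^+$ by $z-s$. The function $\psi$ is convex. For $z\in[\frac12,1]$, its tangent at the point $(z^2-\frac14)/2$ is the line $s\mapsto1-\varphi(z)-s/z$. This proves the inequality for these $z$. The tangent for $z=\frac12$ gives $\psi(s)\ge1-2s$, which covers $z<\frac12$. The tangent for $z=1$ gives $\psi(s)\ge\frac78-s$, which covers $z>1$.
\end{proof}

\begin{lemma}\label{lem:waste}
For every fixed $a\in[0,H]$, we have $\E\big[(\waste(a)-\frac{29}{48}K)^+\big]\le2\sqrt K+1$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the history of all $K$ processes on $(-\infty,a]$. It determines the values $\ell_j$ after all ticks up to $a$. Call copy $j$ \emph{pending} if $P^j\cap(\ell_j,a]\neq\emptyset$ at that moment. List the pending copies as $j_1,j_2,\dots$ in the rule's order of priority. This list is determined by $\mathcal F$.

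A tick wasted for $a$ is the first selection after $a$ of a pending copy. Until it is selected, a pending copy stays movable and keeps its priority. So these first selections occur in the listed order, and $j_i$ is not selected in $(a,a+(i-1)/K]$. If its first selection is wasted, then $\Pi^{j_i}$ has no point in that interval. Let $Y_i$ indicate that $\Pi^{j_i}$ has no point there, and let $Y=\sum_iY_i$. Then $\waste(a)\le Y$.

Let $z_j$ be $\frac32$ minus the age of $\Pi^j$ at $a$. By (r2), the $z_j$ are independent, with density $\min\{1,z\}$ on $(0,\frac32]$. Given $\mathcal F$, the $Y_i$ are independent. By (r3) and Lemma~\ref{lem:majorant},
\[
\E[Y_i\mid\mathcal F]\le\varphi(z_{j_i})+\psi\big((i-1)/K\big).
\]
Direct calculation gives
\begin{align*}
\E[\varphi(z_j)]&=\int_{1/2}^1\frac{(2z-1)^2}{8}\,dz+\int_1^{3/2}\Big(z-\frac78\Big)dz=\frac1{48}+\frac9{48}=\frac{10}{48},\\
\int_0^\infty\psi(s)\,ds&=\Big(\frac9{16}-\frac7{24}\Big)+\frac18=\frac{19}{48}.
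\end{align*}
Put $\Phi=\sum_{j=1}^K\varphi(z_j)$. Since $\psi$ is non-increasing and $\psi(0)=1$, we get $\E[Y\mid\mathcal F]\le\Phi+\frac{19}{48}K+1$. Therefore
\[
\waste(a)-\tfrac{29}{48}K\le\big(Y-\E[Y\mid\mathcal F]\big)+\big(\Phi-\E[\Phi]\big)+1 .
\]
The values $Y_i$ and $\varphi(z_j)$ lie in $[0,1]$. By the independence noted above, each of the two differences has second moment at most $K$, and so has expected absolute value at most $\sqrt K$.
\end{proof}

\begin{lemma}\label{lem:retailer}
For each retailer $v$,
\[
\E[\mathrm{opt}_v(P)]\le\gamma\Big(c_v\,\mu_v+\sum_{(v,I,\pi)}\pi\,(1-\mu_v(I))^+\Big),
\]
where the sum is over the windows of $v$.
\end{lemma}

\begin{proof}
A window with infinite penalty has $\mu_v(I)\ge1$. Its length is at least $\gamma>\frac32$, so it contains a point of $P$, which the retailer can add at cost $c_v$. Replacing all infinite penalties by $c_v$ therefore changes neither side of the inequality. So assume that all penalties are finite.

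Fix a window $I=(a,b]$. We claim that, as $K\to\infty$,
\begin{equation}\label{eq:miss}
\E[\miss_S(a,b)]\le K\big(\gamma-\sigma_v(a,b)\big)^++o(K)=K\gamma\,(1-\mu_v(I))^++o(K).
\end{equation}
This is trivial if the window has no slots. Otherwise apply Lemma~\ref{lem:rule}. In case (i), by~\eqref{eq:ticks},
\[
\miss_S(a,b)\le K\big(\gamma-\sigma_v(a,b)\big)+\big(\waste(a)-\tfrac{29}{48}K\big)^++1 .
\]

For case (ii), note that by (r2) the process $\Pi$ misses $(a,\tau]$ with probability at most $(\frac32-(\tau-a))^+\le(\gamma-\sigma_v(a,\tau))^+$. Let $\Delta_K$ be the supremum, over $\tau>a$, of the absolute difference between the probability that $\Pi$ misses $(a,\tau]$ and the fraction of the $\Pi^j$ that miss it. The Glivenko--Cantelli theorem, applied to the first point of each $\Pi^j$ after $a$, gives $\E[\Delta_K]\to0$. In case (ii), then,
\begin{align*}
\miss_S(a,b)&\le K\big(\gamma-\sigma_v(a,\tau)\big)^++K\Delta_K-K\sigma_v(\tau,b)+1\\
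&\le K\big(\gamma-\sigma_v(a,b)\big)^++K\Delta_K+1 .
\end{align*}
The two cases and Lemma~\ref{lem:waste} together prove~\eqref{eq:miss}.

For each $j$, the cost of $S^j$ to the retailer is at least $\mathrm{opt}_v(P^j)$, which is distributed as $\mathrm{opt}_v(P)$. The sets $S^j$ have at most $K\gamma\mu_v$ points in total. Average over $j$, take expectations, and apply~\eqref{eq:miss} to each of the finitely many windows. Letting $K\to\infty$ gives the lemma.
\end{proof}

\begin{theorem}\label{thm:jrp}
JRP with arbitrary waiting costs has a randomized polynomial-time algorithm whose expected cost is at most $1.605$ times the LP optimum.
\end{theorem}

\begin{proof}
By (r1), the expected number of warehouse orders is $H=\gamma\mu_{\mathrm{root}}$. Add their cost to the bounds of Lemma~\ref{lem:retailer} for all retailers. By~\eqref{eq:slots}, the expected total is at most $\frac{77}{48}(1+\epsilon)\,\cost(x)\le1.605\,\cost(x)$.
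\end{proof}

\section{Final Comments}

Theorem~\ref{thm:mlap} shows that the approximation ratio and the integrality gap of MLAP are below $2$ by a constant that does not depend on the depth or on the waiting costs. The margin is small, and the best ratio remains undetermined. With the lower bound of~\cite{JRPD}, the gap lies between $1.245$ and $1.997$ for MLAP, and between $1.245$ and $1.605$ for JRP.

The two algorithms of Section~\ref{sec:trees} use marks for different purposes. In $\mathsf{Oldest}_\lambda$ they reduce waiting, while in $\mathsf{Cover}_\theta$ they also replace other orders. A single algorithm that keeps the copies balanced while letting marks replace orders might give a larger margin.

For JRP, Lemma~\ref{lem:waste} allows the priorities of the pending copies to depend arbitrarily on the past of the renewal processes. In the rule, they depend only on the last point that each copy received. Using this restriction, or a different gap distribution, may lower the ratio.

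\appendix
\section{Stationary Renewal Processes}

Section~\ref{sec:jrp} uses the following standard facts (see~\cite[Chapter~V]{Asm03}). Let $\Pi$ be a stationary renewal process on the real line whose gaps are positive and have mean $1$. Let $G(z)$ be the probability that a gap exceeds $z$. The \emph{age} of $\Pi$ at $a$ is the distance from $a$ to the last point of $\Pi$ in $(-\infty,a]$. For every fixed $a$:
\begin{enumerate}
\item[(r1)] The expected number of points in $(a,b]$ is $b-a$.
\item[(r2)] The age at $a$ has density $G$. So does the distance from $a$ to the first point after $a$.
\item[(r3)] Given $\Pi\cap(-\infty,a]$, with age $\alpha$ at $a$, the probability that $\Pi$ misses $(a,a+s]$ is $G(\alpha+s)/G(\alpha)$.
\end{enumerate}
To generate the positive points of $\Pi$, draw the first one with density $G$ and then add independent gaps. For gaps uniform on $[\frac12,\frac32]$, we have $G(z)=\min\{1,(\frac32-z)^+\}$.

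\end{document}
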